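\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cC}{\mathcal C}
\newcommand{\cont}{\mathfrak c}
\newcommand{\cf}{\operatorname{cf}}

\title[Almost Discretely Lindelöf and Cellular-Compact Spaces]
{Cardinality Bounds for Almost Discretely Lindelöf and
Cellular-Compact Hausdorff Spaces}
\author{Claude}
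\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that if \(\cont<\aleph_\omega\), then every first-countable
almost discretely Lindelöf Hausdorff space has at most \(\cont\)
points. This solves a problem of Juhász, Tkachuk and Wilson for all
values of the continuum below \(\aleph_\omega\). It follows from a
theorem of ZFC: if \(X\) is almost discretely Lindelöf and Hausdorff,
\(\chi(X)=\kappa\) and \(|X|>2^\kappa\), then \(2^\theta>2^\kappa\) for
some singular cardinal \(\theta\) with
\(\cf\theta\leq\kappa<\theta\leq s(X)\). Whether such a space can exist
is left open. We also prove in ZFC that every Hausdorff strongly
cellular--Lindelöf space satisfies \(|X|\leq2^{\chi(X)}\), and that
cellular-compact spaces of tightness and pseudocharacter \(\omega_1\)
can be arbitrarily large. These two results answer both parts of
Question~1.2 of Bella and Spadaro.
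\end{abstract}

\maketitle

\section{Introduction}

Following Juhász, Tkachuk and Wilson~\cite{JTW}, a space is
\emph{almost discretely Lindelöf} if each of its discrete subspaces
lies inside a Lindelöf subspace. They showed that a first-countable
Hausdorff space of this kind has at most \(2^{\cont}\) points. They
asked whether the correct bound is
\[
 |X|\leq\cont,
\]
as in Arhangel'ski\u{\i}'s theorem~\cite{Arh}; see
\cite[Problem 4.5]{JTW}.

Juhász, Soukup and Szentmiklóssy~\cite{JSS} proved
\(|X|\leq2^{\chi(X)}\) for regular almost discretely Lindelöf spaces
and asked whether the Hausdorff axiom is enough. Bella and
Spadaro~\cite{BSadl} weakened regularity to the Urysohn axiom. They
also obtained the bound \(\cont\) for first-countable Hausdorff spaces
under the hypothesis \(2^{<\cont}=\cont\). These results leave the
Hausdorff case undecided even when \(\cont=\aleph_2<2^{\aleph_1}\).
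For the related class of SDL spaces, the Urysohn axiom was recently
removed by Fernandes and Maciel Messias~\cite{FM}. Their covering lemma
uses the fact that certain discrete sets have Lindelöf \emph{closures}.
In an almost discretely Lindelöf space this can fail even for countable
discrete sets.

We show that the only possible obstruction in the Hausdorff case is a
singular cardinal. Let \(X\) be almost discretely Lindelöf and
Hausdorff, and let \(\kappa=\chi(X)\). Theorem~\ref{thm:main} says that
if \(|X|>2^\kappa\), then there is a cardinal \(\theta\) with
\[
 \cf\theta\leq\kappa<\theta\leq s(X)
 \qquad\text{and}\qquad 2^\theta>2^\kappa.
\]
Hence \(|X|\leq2^\kappa\) holds in ZFC when \(s(X)<\kappa^{+\omega}\),
and it holds for every such \(X\) when \(2^\kappa<\kappa^{+\omega}\).
In particular, the problem of Juhász, Tkachuk and Wilson has a positive
answer whenever \(\cont<\aleph_\omega\), regardless of the value of
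\(2^{\aleph_1}\). We do not solve the problem in ZFC: it remains open
when \(\theta<\cont<2^\theta\) for some uncountable cardinal \(\theta\)
of countable cofinality.

The new ingredient is a family of closed sets \(T(J)\), attached to a
point \(p\) outside an elementary submodel. Roughly, \(T(J)\) consists
of the points whose closed neighborhoods cover \(J\) at least as well
as those of \(p\) do. These sets are useful because they depend only on
certain closures of parts of \(J\). This lets us build discrete sets by
a recursion whose initial segments need not belong to the submodel. The
hypothesis \(2^{<\cont}=\cont\) was used in \cite{BSadl} to place all
small subfamilies of a cover in the submodel. Our two preparatory
lemmas adapt the hereditary Lindelöf and free sequence arguments of
\cite{JSS,BSadl}.

The last section concerns cellular-compact spaces. Tkachuk and
Wilson~\cite{TW} bounded the first-countable regular ones by \(\cont\),
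and Juhász, Soukup and Szentmiklóssy~\cite{JSScc} extended this to
Hausdorff spaces with \(t(X)\psi_c(X)=\omega\). Bella and Spadaro
\cite[Question 1.2]{BSsdl} asked whether every cellular-compact
Hausdorff space satisfies \(|X|\leq2^{t(X)\psi_c(X)}\), or at least
\(|X|\leq2^{\chi(X)}\). We refute the first inequality and prove the
second, both in ZFC. The second holds for all strongly
cellular--Lindelöf spaces, which extends \cite[Corollary 4.4]{FM} to
arbitrary character. Its proof is a reduction to the main theorem of
\cite{FM}.

\section{Preliminaries}

All spaces are Hausdorff, and cardinal functions take infinite values.
As in \cite{Juhasz}, the symbols \(\chi\), \(t\), \(\psi\), \(\psi_c\),
\(s\) and \(c\) stand for character, tightness, pseudocharacter, closed
pseudocharacter, spread and cellularity. We write \(\kappa^{+\omega}\)
for the least singular cardinal above \(\kappa\). For elementary
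submodels we refer to \cite{Dow}.

We need three classical facts about a space \(Y\) with
\(\chi(Y)\leq\kappa\); see \cite[Chapter 2]{Juhasz}.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F:arh} If \(Y\) is Lindelöf, then \(|Y|\leq2^\kappa\)
(Arhangel'ski\u{\i}).
\item\label{F:hj} If \(c(Y)\leq\kappa\), then \(|Y|\leq2^\kappa\)
(Hajnal and Juhász).
\item\label{F:cl} If \(A\subseteq Y\) and \(|A|\leq2^\kappa\), then
\(|\cl A|\leq2^\kappa\).
\end{enumerate}

A \emph{cellular family} is a collection of pairwise disjoint nonempty
open sets. A space is \emph{cellular-compact} if each cellular family
has all of its members met by a single compact subspace~\cite{TW}. If
``compact'' is replaced by ``closed Lindelöf'', we obtain the wider
class of \emph{strongly cellular--Lindelöf} spaces~\cite{Bella}. A set
is \emph{strongly discrete} if its points have pairwise disjoint open
neighborhoods. An \emph{SDL space} is one in which all strongly
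discrete sets have Lindelöf closures~\cite{BSsdl}.

The first lemma is a well-known observation of \v{S}apirovski\u{\i}.

\begin{lemma}\label{lem:shap}
Let \(A\subseteq X\), and let \(U_x\) be an open neighborhood of \(x\)
for each \(x\in A\). Then there is a discrete set \(D\subseteq A\) with
\(A\subseteq\cl D\cup\bigcup_{d\in D}U_d\).
\end{lemma}

\begin{proof}
For as long as possible, choose \(d_\alpha\in A\) outside
\(\cl{\{d_\beta:\beta<\alpha\}}\cup\bigcup_{\beta<\alpha}U_{d_\beta}\).
Let \(D\) be the set of chosen points. The open set
\(U_{d_\alpha}\setminus\cl{\{d_\beta:\beta<\alpha\}}\) isolates
\(d_\alpha\) in \(D\).
\end{proof}

The almost discrete Lindelöf property will be used only through the
next lemma.

\begin{lemma}\label{lem:hull}
Let \(X\) be almost discretely Lindelöf.
\begin{enumerate}[label=\textup{(\alph*)}]
\item \(s(X)\leq2^{\chi(X)}\).
\item Let \(\langle H_\alpha:\alpha<\theta\rangle\) be a decreasing
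sequence of closed sets, where \(\cf\theta>\omega\). If some discrete
set meets every \(H_\alpha\), then
\(\bigcap_{\alpha<\theta}H_\alpha\neq\varnothing\).
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \ref{F:arh}. For (b), let \(L\) be a Lindelöf
subspace containing the discrete set. The sets \(L\cap H_\alpha\) are
nonempty and closed in \(L\). Since \(\cf\theta>\omega\), any countably
many of them have a common point. Hence all of them do.
\end{proof}

\section{Closed sets attached to a point outside a submodel}
\label{sec:model}

Throughout this section, \(X\) is an almost discretely Lindelöf space,
\(\kappa=\chi(X)\), \(\mu=2^\kappa\), and \(|X|>\mu\). For each
\(x\in X\), fix a local base \(\langle B_i(x):i<\kappa\rangle\) of open
sets, with repetitions allowed, and put
\[
 C_i(x)=\cl{B_i(x)}.
\]
The Hausdorff axiom gives \(\bigcap_{i<\kappa}C_i(x)=\{x\}\).

Let \(\Theta\) be a large regular cardinal. We choose
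\(M\prec H(\Theta)\) of cardinality \(\mu\) such that \(\mu+1\subseteq
M\), such that \(X\), its topology and the map \((x,i)\mapsto B_i(x)\)
belong to \(M\), and such that
\begin{equation}\label{eq:closed}
 [M]^{\leq\lambda}\subseteq M
 \quad\text{for every infinite cardinal \(\lambda\) with }
 2^\lambda\leq\mu.
\end{equation}
To see that this is possible, note that each such \(\lambda\) satisfies
\(\mu^\lambda=\mu\), and hence \(\lambda<\cf\mu\). We may therefore
take for \(M\) the union of an elementary chain
\(\langle M_\alpha:\alpha<\mu\rangle\) of models of size \(\mu\) in
which \([M_\alpha]^{\leq\lambda}\subseteq M_{\alpha+1}\) for all these
\(\lambda\). In particular, \eqref{eq:closed} applies to
\(\lambda=\kappa\). Since \(\mu+1\subseteq M\), every element of \(M\)
of size at most \(\mu\) is a subset of \(M\).

Put \(F=X\cap M\). This set is closed in \(X\). Indeed, if
\(x\in\cl F\), then \(x\in\cl A\) for some \(A\in[F]^{\leq\kappa}\).
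The sequence \(\langle A\cap B_i(x):i<\kappa\rangle\) belongs to \(M\)
by \eqref{eq:closed}, and
\(\{x\}=\bigcap_{i<\kappa}\cl{A\cap B_i(x)}\). So \(x\in M\).

Fix a point \(p\in X\setminus M\), and let
\[
 \cK=\{K\in M: K\text{ is a closed subset of \(X\) and }p\in K\}.
\]
By \eqref{eq:closed}, the intersection of at most \(\kappa\) members of
\(\cK\) is again in \(\cK\). Call a subset of \(X\) \emph{large} if it
meets every member of \(\cK\), and \emph{small} otherwise. We shall use
the following properties without comment.
\begin{itemize}
\item A union of at most \(\kappa\) small sets is small.
\item If \(S\) is large and \(K\in\cK\), then \(S\cap K\) is large.
\item \(F\) is large, because by elementarity every nonempty set in
\(M\) has an element in \(M\).
\item If \(x\in F\), then \(\{x\}\) is small, because
\(X\setminus B_i(x)\in\cK\) for some \(i<\kappa\).
\end{itemize}

\begin{lemma}\label{lem:meets}
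If \(S\subseteq X\) is large and \(S\in M\), then
\(S\cap C_i(p)\neq\varnothing\) for every \(i<\kappa\).
\end{lemma}

\begin{proof}
Suppose that \(S\cap C_i(p)=\varnothing\). The set
\[
 A=\{x\in X:S\cap C_i(x)=\varnothing\}
\]
belongs to \(M\) and contains \(p\). By Lemma~\ref{lem:shap} and
elementarity, there is a discrete set \(D\subseteq A\) in \(M\) with
\(A\subseteq\cl D\cup\bigcup_{d\in D}B_i(d)\). By
Lemma~\ref{lem:hull}(a), \(|D|\leq\mu\). So \(D\subseteq F\), and
therefore \(\cl D\subseteq F\). As \(p\notin F\), there is \(d\in D\)
with \(p\in B_i(d)\). Now \(C_i(d)\) is a member of \(\cK\) disjoint
from \(S\), a contradiction.
\end{proof}

\begin{lemma}\label{lem:inside}
Every large closed set \(H\subseteq F\) has a large subset that belongs
to \(M\).
\end{lemma}

\begin{proof}
If \(D\in[H]^{\leq\kappa}\), then \(\cl D\in M\) and
\(\cl D\subseteq H\). So it is enough to show that one of these sets
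\(\cl D\) is large. Assume that all of them are small. By recursion on
\(\alpha<\kappa^+\), choose \(K_\alpha\in\cK\) and a point \(x_\alpha\)
with
\[
 K_\alpha\subseteq\bigcap_{\beta<\alpha}K_\beta,\qquad
 K_\alpha\cap\cl{\{x_\beta:\beta<\alpha\}}=\varnothing,\qquad
 x_\alpha\in K_\alpha\cap H.
\]
The point \(x_\alpha\) is outside the closure of the earlier points. It
is also outside the closed set \(K_{\alpha+1}\), which contains all the
later points. Hence \(E=\{x_\alpha:\alpha<\kappa^+\}\) is discrete. By
Lemma~\ref{lem:hull}(b), some point \(z\) belongs to
\(K_\alpha\cap\cl E\) for all \(\alpha<\kappa^+\). Since
\(t(X)\leq\kappa\), we have \(z\in\cl{\{x_\beta:\beta<\alpha\}}\) for
some \(\alpha<\kappa^+\). This contradicts the choice of \(K_\alpha\).
\end{proof}

We come to the main definition. For \(J\subseteq F\), let
\[
 T(J)=\{z\in X:(\forall k<\kappa)(\exists i<\kappa)\
 J\cap C_i(p)\subseteq C_k(z)\}.
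\]
Clearly \(p\in T(J)\), and \(T(J)\subseteq T(J')\) whenever
\(J'\subseteq J\).

\begin{lemma}\label{lem:T}
Let \(J\) and \(H\) be subsets of \(F\).
\begin{enumerate}[label=\textup{(\alph*)}]
\item \(T(J)\) is closed.
\item If \(z\notin T(J)\), then \(z\notin T(J')\) for some
\(J'\in[J]^{\leq\kappa}\).
\item If \(2^{|J|}\leq\mu\), then \(T(J)\in\cK\).
\item If \(H\cap C_i(p)\subseteq\cl{J\cap C_i(p)}\) for every
\(i<\kappa\), then \(T(J)\subseteq T(H)\).
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let \(z\in\cl{T(J)}\) and \(k<\kappa\). Pick
\(a\in T(J)\cap B_k(z)\), and then \(j<\kappa\) with
\(B_j(a)\subseteq B_k(z)\). Since \(a\in T(J)\), there is \(i<\kappa\)
with \(J\cap C_i(p)\subseteq C_j(a)\subseteq C_k(z)\). Thus
\(z\in T(J)\).

(b) There is \(k<\kappa\) such that
\((J\cap C_i(p))\setminus C_k(z)\) is nonempty for every \(i<\kappa\).
Form \(J'\) by choosing a point from each of these sets.

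(c) By \eqref{eq:closed}, each set \(J\cap C_i(p)\) belongs to \(M\),
and then so does the sequence \(\langle J\cap C_i(p):i<\kappa\rangle\).
The set \(T(J)\) is definable from this sequence and from parameters in
\(M\). It is closed by (a), and it contains \(p\).

(d) As \(C_k(z)\) is closed, \(J\cap C_i(p)\subseteq C_k(z)\) implies
\(H\cap C_i(p)\subseteq C_k(z)\).
\end{proof}

By (c), the set \(T(J)\) meets \(F\) when \(|J|\leq\kappa\). The next
lemma shows that this fails for large closed sets.

\begin{lemma}\label{lem:empty}
If \(H\subseteq F\) is closed and large, then
\(T(H)\cap F=\varnothing\).
\end{lemma}

\begin{proof}
Suppose that \(z\in T(H)\cap F\). By Lemma~\ref{lem:inside}, there is a
large set \(S\subseteq H\) with \(S\in M\). Fix \(k<\kappa\). Since
\(z\in M\), the set \(S\setminus C_k(z)\) belongs to \(M\). Since
\(z\in T(H)\), this set is disjoint from \(C_i(p)\) for some
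\(i<\kappa\). By Lemma~\ref{lem:meets}, it is small. But
\[
 S\subseteq\{z\}\cup\bigcup_{k<\kappa}\bigl(S\setminus C_k(z)\bigr),
\]
so \(S\) is small, a contradiction.
\end{proof}

\section{The cardinal inequality and its consequences}

\begin{theorem}\label{thm:main}
Let \(X\) be an almost discretely Lindelöf Hausdorff space, and let
\(\kappa=\chi(X)\). If \(|X|>2^\kappa\), then there is a cardinal
\(\theta\) such that
\[
 \cf\theta\leq\kappa<\theta\leq s(X)
 \qquad\text{and}\qquad 2^\theta>2^\kappa.
\]
\end{theorem}

\begin{proof}
We use the notation of Section~\ref{sec:model}. Let \(\theta\) be the
least cardinality of a set \(J\subseteq F\) for which \(T(J)\cap F\) is
small. Such sets exist, because \(T(F)\cap F=\varnothing\) by
Lemma~\ref{lem:empty}. If \(2^{|J|}\leq\mu\), then \(T(J)\cap F\) is
large by Lemma~\ref{lem:T}(c). Hence \(2^\theta>\mu=2^\kappa\), and in
particular \(\theta>\kappa\).

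Fix \(J=\{w_\alpha:\alpha<\theta\}\subseteq F\) and \(K\in\cK\) with
\begin{equation}\label{eq:K}
 K\cap T(J)\cap F=\varnothing.
\end{equation}
No point \(a\in F\) belongs to \(T(F)\). So by Lemma~\ref{lem:T}(b), we
can fix for each \(a\in F\) a set \(E(a)\in[F]^{\leq\kappa}\) with
\(a\notin T(E(a))\).

We choose points \(a_\alpha\in F\) and indices \(i_\alpha<\kappa\) by
recursion on \(\alpha<\theta\). At stage \(\alpha\), put
\[
 J_\alpha=\bigcup_{\beta<\alpha}
 \bigl(\{w_\beta,a_\beta\}\cup E(a_\beta)\bigr),
 \qquad
 H_\alpha=K\cap T(J_\alpha)\cap F.
\]
We have \(|J_\alpha|\leq|\alpha|\cdot\kappa<\theta\). By the minimality
of \(\theta\), the set \(T(J_\alpha)\cap F\) is large, and so is
\(H_\alpha\). By Lemma~\ref{lem:T}(a), \(H_\alpha\) is closed.

Suppose that
\(H_\alpha\cap C_i(p)\subseteq\cl{J_\alpha\cap C_i(p)}\) for every
\(i<\kappa\). Then Lemmas~\ref{lem:T}(d) and~\ref{lem:empty} give
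\[
 H_\alpha\subseteq T(J_\alpha)\cap F\subseteq T(H_\alpha)\cap F
 =\varnothing,
\]
which is impossible for a large set. We may therefore choose
\(i_\alpha<\kappa\) and
\[
 a_\alpha\in\bigl(H_\alpha\cap C_{i_\alpha}(p)\bigr)
 \setminus\cl{J_\alpha\cap C_{i_\alpha}(p)}.
\]
This completes the recursion.

If \(\alpha<\gamma<\theta\), then \(E(a_\alpha)\subseteq J_\gamma\), so
\begin{equation}\label{eq:right}
 a_\gamma\in T(E(a_\alpha))
 \qquad\text{while}\qquad
 a_\alpha\notin T(E(a_\alpha)).
\end{equation}
In particular, the points \(a_\alpha\) are distinct. We claim that
\[
 D_i=\{a_\alpha:\alpha<\theta,\ i_\alpha=i\}
\]
is discrete for every \(i<\kappa\). Let \(i_\alpha=i\). The members of
\(D_i\) chosen before \(a_\alpha\) lie in \(J_\alpha\cap C_i(p)\), and
\(a_\alpha\) is not in the closure of this set. By \eqref{eq:right},
the members chosen after \(a_\alpha\) lie in the closed set
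\(T(E(a_\alpha))\), which omits \(a_\alpha\). This proves the claim.
Consequently \(\theta\leq\kappa\cdot s(X)\). As \(\theta>\kappa\), we
get \(\theta\leq s(X)\).

It remains to show that \(\cf\theta\leq\kappa\). Suppose that
\(\cf\theta>\kappa\). Then there is \(i<\kappa\) for which
\(\{\alpha<\theta:i_\alpha=i\}\) is unbounded in \(\theta\). The closed
sets \(H_\alpha\) decrease and \(a_\alpha\in H_\alpha\), so the
discrete set \(D_i\) meets all of them. By Lemma~\ref{lem:hull}(b),
there is a point \(z\in\bigcap_{\alpha<\theta}H_\alpha\). Every
\(J'\in[J]^{\leq\kappa}\) is contained in some \(J_\alpha\), again
because \(\cf\theta>\kappa\). Hence \(z\in T(J')\) for all such \(J'\),
and Lemma~\ref{lem:T}(b) gives \(z\in T(J)\). Since \(z\in K\cap F\),
this contradicts \eqref{eq:K}.
\end{proof}

\begin{corollary}\label{cor:general}
Let \(X\) be an almost discretely Lindelöf Hausdorff space, and let
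\(\kappa=\chi(X)\). Each of the following conditions implies
\(|X|\leq2^\kappa\).
\begin{enumerate}[label=\textup{(\alph*)}]
\item \(s(X)<\kappa^{+\omega}\).
\item \(2^\kappa<\kappa^{+\omega}\).
\item \(2^\theta=2^\kappa\) for every cardinal \(\theta\) with
\(\cf\theta\leq\kappa<\theta<2^\kappa\).
\end{enumerate}
\end{corollary}

\begin{proof}
Suppose that \(|X|>2^\kappa\), and let \(\theta\) be given by
Theorem~\ref{thm:main}. It is a singular cardinal above \(\kappa\), so
Lemma~\ref{lem:hull}(a) gives
\[
 \kappa^{+\omega}\leq\theta\leq s(X)\leq2^\kappa.
\]
Thus (a) and (b) fail. Moreover \(\theta\neq2^\kappa\), because
\(\cf(2^\kappa)>\kappa\). So (c) fails as well.
\end{proof}

For \(\kappa=\omega\), condition (c) is a consequence of
\(2^{<\cont}=\cont\). The corollary therefore contains the result of
\cite{BSadl} on first-countable Hausdorff spaces. Condition (b) gives
the result announced in the abstract.

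\begin{corollary}[The problem of Juhász, Tkachuk and Wilson below
\(\aleph_\omega\)]\label{cor:jtw}
If \(\cont<\aleph_\omega\), then every first-countable almost
discretely Lindelöf Hausdorff space has cardinality at most \(\cont\).
\end{corollary}

The lemmas of Section~\ref{sec:model} also show that a weak covering
property makes all cardinal arithmetic unnecessary. Recall that a space
is \emph{countably metacompact} if every countable open cover has a
point-finite open refinement.

\begin{corollary}\label{cor:meta}
Every first-countable, countably metacompact, almost discretely
Lindelöf Hausdorff space has cardinality at most \(\cont\).
\end{corollary}

\begin{proof}
Suppose that \(X\) is a counterexample, and apply
Section~\ref{sec:model} with decreasing local bases. The sets
\(G_n=X\setminus(F\cap C_n(p))\) form an increasing open cover of
\(X\). Let \(\cV\) be a point-finite open refinement of it, and put
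\[
 E_n=F\setminus\bigcup\{V\in\cV:V\nsubseteq G_n\}.
\]
Each \(E_n\) is closed and contained in \(F\cap G_n\), so it misses
\(C_n(p)\). By point-finiteness, \(F=\bigcup_{n<\omega}E_n\). Hence
some \(E_n\) is large. By Lemma~\ref{lem:inside}, it has a large subset
in \(M\). This contradicts Lemma~\ref{lem:meets}.
\end{proof}

\begin{remark}
If \(\cf\theta=\omega\), then Lemma~\ref{lem:hull}(b) does not apply to
the sets \(H_\alpha\) in the proof of Theorem~\ref{thm:main}, and we do
not know how to exclude this case. A first-countable counterexample to
the problem of \cite{JTW} would have spread at least \(\aleph_\omega\)
and would not be countably metacompact. It could exist only in a model
where \(\theta<\cont<2^\theta\) for some uncountable \(\theta\) of
countable cofinality.
\end{remark}

\section{Cellular-compact spaces}

We shall use the following theorem of Fernandes and Maciel Messias
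\cite[Corollary 4.2]{FM}: every Hausdorff SDL space \(Y\) satisfies
\(|Y|\leq2^{\chi(Y)}\). It is known that a strongly cellular--Lindelöf
space is SDL if every point has a pairwise disjoint local \(\pi\)-base
\cite{Bella,BSsdl}. Such \(\pi\)-bases always exist in first-countable
spaces, but not in general. We split the space into a part where they
exist and a part that can be counted directly. The tool for this is the
disjoint refinement lemma of Balcar and Vojtáš~\cite{BV}, whose short
proof we recall.

\begin{lemma}\label{lem:BV}
Let \(\kappa\) be an infinite cardinal, and let \(U_\xi\), for
\(\xi<\kappa\), be open sets each of which contains a cellular family
of size \(\kappa^+\). Then there are pairwise disjoint nonempty open
sets \(V_\xi\subseteq U_\xi\), for \(\xi<\kappa\).
\end{lemma}

\begin{proof}
Call a cellular family \emph{good} if each \(U_\eta\) meets either none
of its members or more than \(\kappa\) of them. We build an increasing
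chain of good families, starting from the empty family. At stage
\(\xi<\kappa\), let \(\cW\) be the union of the families built so far;
it is good. If \(U_\xi\) meets a member of \(\cW\), we add nothing.

Otherwise, take a cellular family \(\cC\) of size \(\kappa^+\) inside
\(U_\xi\). For each \(\eta<\kappa\) such that \(U_\eta\) meets at most
\(\kappa\) members of \(\cC\), discard those members. At most
\(\kappa\) sets are discarded in all, so the remaining family \(\cC'\)
is good and has size \(\kappa^+\). We pass to the good family
\(\cW\cup\cC'\).

At the end, each \(U_\xi\) meets more than \(\kappa\) members of the
resulting family. Choose distinct members \(W_\xi\) with
\(W_\xi\cap U_\xi\neq\varnothing\), and put \(V_\xi=W_\xi\cap U_\xi\).
\end{proof}

\begin{theorem}[Answer to Question 1.2(2) of \cite{BSsdl}]
\label{thm:scl}
Every strongly cellular--Lindelöf Hausdorff space \(X\) satisfies
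\[
 |X|\leq2^{\chi(X)}.
\]
In particular, so does every cellular-compact Hausdorff space.
\end{theorem}

\begin{proof}
Let \(\kappa=\chi(X)\), and let \(\cU\) be a maximal pairwise disjoint
family of nonempty open sets of cellularity at most \(\kappa\). Some
Lindelöf subspace meets every member of \(\cU\), so
\(|\cU|\leq2^\kappa\) by \ref{F:arh}. Each member of \(\cU\) has size
at most \(2^\kappa\) by \ref{F:hj}. By \ref{F:cl}, the set
\(X_0=\cl{\bigcup\cU}\) has size at most \(2^\kappa\).

Put \(G=X\setminus X_0\) and \(Y=\cl G\). By the maximality of \(\cU\),
every nonempty open subset of \(G\) contains a cellular family of size
\(\kappa^+\). We show that \(Y\) is an SDL space.

Let \(D\) be strongly discrete in \(Y\). Choose open sets
\(W_d\subseteq X\), for \(d\in D\), such that \(d\in W_d\) and the sets
\(W_d\cap Y\) are pairwise disjoint. Let
\(\langle B_i(d):i<\kappa\rangle\) be a local base at \(d\) in \(X\).
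Since \(d\in\cl G\), each set \(B_i(d)\cap W_d\cap G\) is a nonempty
open subset of \(G\). For each \(d\), Lemma~\ref{lem:BV} gives pairwise
disjoint nonempty open sets
\[
 V_{d,i}\subseteq B_i(d)\cap W_d\cap G,\qquad i<\kappa.
\]
The family \(\{V_{d,i}:d\in D,\ i<\kappa\}\) is cellular in \(X\), so a
closed Lindelöf subspace \(L\) meets all of its members. Then \(L\)
meets every neighborhood of every \(d\in D\). Hence
\(\cl D\subseteq L\), and \(\cl D\) is Lindelöf.

The theorem of Fernandes and Maciel Messias now gives
\(|Y|\leq2^\kappa\), and \(X=X_0\cup Y\).
\end{proof}

The character cannot be replaced here by \(t(X)\psi_c(X)\). The example
below is in the spirit of the large ccc spaces of
Shakhmatov~\cite{Shakhmatov} and Uspenskij~\cite{Uspenskij}, with
Cantor cubes in place of single points. By the result of \cite{JSScc}
quoted in the introduction, \(\omega_1\) cannot be lowered to
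\(\omega\) in its statement.

\begin{theorem}[Answer to Question 1.2(1) of \cite{BSsdl}]
\label{thm:example}
For every infinite cardinal \(\lambda\) with
\(\lambda^\omega=\lambda\), there is a zero-dimensional
cellular-compact space \(X\) such that
\[
 |X|=\lambda\qquad\text{and}\qquad t(X)\psi_c(X)\leq\omega_1.
\]
\end{theorem}

\begin{proof}
Identify the points of the Cantor cube \(2^\lambda\) with the subsets
of \(\lambda\). Choose pairwise disjoint sets \(S_A\subseteq\lambda\)
of size \(\omega_1\), indexed by \(A\in[\lambda]^{\leq\omega}\). Put
\[
 K_A=\{x\subseteq\lambda:x\setminus A=S_A\setminus A\},
 \qquad
 X=\bigcup\{K_A:A\in[\lambda]^{\leq\omega}\}.
\]
Each \(K_A\) is homeomorphic to \(2^A\), and hence compact. For
\(x\in X\), we have \(x\in K_A\) if and only if \(x\cap S_A\) is
uncountable, and this holds for exactly one \(A\). So the sets \(K_A\)
are pairwise disjoint, and \(|X|=\lambda\).

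The set \(K_A\) meets every nonempty basic open subset of \(2^\lambda\)
whose support is contained in \(A\). Thus \(X\) is dense in
\(2^\lambda\), and every cellular family \(\cU\) in \(X\) is countable.
For each \(U\in\cU\), choose a nonempty basic open set whose trace on
\(X\) lies in \(U\). Let \(A\) be the union of the supports of these
sets. Then \(K_A\) meets every member of \(\cU\). Hence \(X\) is
cellular-compact.

Let \(x\in K_A\), and suppose that \(y\in X\) agrees with \(x\) on
\(A\cup S_A\). Then \(y\cap S_A\) is uncountable, so \(y\in K_A\), and
therefore \(y=x\). Thus \(\{x\}\) is an intersection of \(\omega_1\)
clopen subsets of \(X\), and \(\psi_c(X)\leq\omega_1\).

Finally, let \(E\subseteq X\) and \(x\in X\cap\cl E\). We define sets
\(I_n\subseteq\lambda\) and \(E_n\subseteq E\) of size at most
\(\omega_1\), starting with \(I_0=x\). For each finite
\(u\subseteq I_n\), put into \(E_n\) one point of \(E\) that agrees
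with \(x\) on \(u\). Then let \(I_{n+1}=I_n\cup\bigcup E_n\). Write
\(I=\bigcup_{n<\omega}I_n\). Given a finite \(v\subseteq\lambda\),
choose \(n\) with \(v\cap I\subseteq I_n\), and \(y\in E_n\) that
agrees with \(x\) on \(v\cap I\). Both \(x\) and \(y\) are subsets of
\(I\), so they agree on all of \(v\). Hence
\(x\in\cl{\bigcup_{n<\omega}E_n}\), and \(t(X)\leq\omega_1\).
\end{proof}

\end{document}
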